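\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{The Optimal Classical Speed Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known speed limit for the classical Liouville equation has the same form as the quantum Mandelstam--Tamm bound.
We show that no classical ensemble reaches it, and we determine the optimal bound at every value of the overlap between the initial and final distributions.
The improvement comes from the nonnegativity of the distribution.
In particular, the shortest time in which a classical ensemble can become orthogonal to its initial state is exactly twice the Mandelstam--Tamm time.
We construct ensembles that saturate the new bound, give its closed form for overlaps up to $1/6$, and derive an elementary version that is stronger than the Mandelstam--Tamm-type bound at every overlap below one.
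A quantum oscillator with a negative Wigner function can violate the new bound.
\end{abstract}

\maketitle

{\it Introduction.}---
A speed limit gives the least time that a state needs to change by a prescribed amount.
The quantum speed limits of Mandelstam and Tamm \cite{MT} and of Margolus and Levitin \cite{ML} are attained by superpositions of two energy eigenstates, and their sharpness is well understood \cite{LT,HS,Smolic}.

Okuyama and Ohzeki \cite{OO} and, independently, Shanahan {\it et al.}\ \cite{SCMC} found that classical ensembles also obey a speed limit.
Classical limits have since been obtained for stochastic processes \cite{SFS}, for observables \cite{NGCG,GNGCG}, and in terms of the Fisher information \cite{Wootters,ID,NH}.
For the overlap of two distributions under a Hamiltonian flow, the strongest general result known to us is still the Mandelstam--Tamm-type bound of Ref.~\cite{OO}.
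Bolonek-Laso\'n {\it et al.}\ \cite{BGK} showed that it is stronger than the bound of Ref.~\cite{SCMC}.
They also identified its quantum counterpart and argued that this counterpart is unlikely to be saturated.
H\"ornedal {\it et al.}\ \cite{HCTC} refined bounds of this form when the stationary component of the state is known in addition.
The optimal classical bound was not determined in these works.

The derivation in Ref.~\cite{OO} applies to any real vector in the Hilbert space, whereas a probability distribution is also nonnegative.
In this Letter, we take this constraint into account exactly.
We reduce the problem to a variational problem on a single trajectory and solve it.
The resulting classical speed limit (CSL) involves the same quantities as the bound of Ref.~\cite{OO}, is strictly stronger whenever the state changes, and is attained at every overlap.

{\it Known bound for the classical Liouville equation.}---
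Let $H({\bf z})$ be a smooth time-independent Hamiltonian whose flow $\Phi_t$ exists for all times.
A distribution $\rho$ and its powers $g=\rho^\alpha$ evolve as
\begin{equation}
g({\bf z},t)=g(\Phi_{-t}{\bf z})=e^{-i\hat Lt}g({\bf z}),
\end{equation}
where $\hat L=i\{H,\cdot\}$ is self-adjoint on the square-integrable functions on phase space \cite{Koopman}.
We fix $\alpha>0$ such that $g$ is in the domain of $\hat L$, and define the overlap and the speed by
\begin{equation}
F=\frac{\langle g|g(\tau)\rangle}{\langle g|g\rangle},\qquad
\sigma^2=\frac{\langle \hat Lg|\hat Lg\rangle}{\langle g|g\rangle}.
\end{equation}
The Mandelstam--Tamm-type and Margolus--Levitin-type bounds of Ref.~\cite{OO} are the two expressions in
\begin{equation}
\tau\ge\frac{\arccos F}{\sigma}\ge\frac{\sqrt{2(1-F)}}{\sigma}.
\label{old}
\end{equation}

The case $F=0$ suggests why Eq.~(\ref{old}) can be improved.
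Two nonnegative functions are orthogonal only if their product vanishes.
At a fixed point ${\bf z}$, the function $g({\bf z},t)$ then consists of pulses lasting at most $\tau$.
By Wirtinger's inequality \cite{HLP}, such a pulse has a root-mean-square frequency of at least $\pi/\tau$, while Eq.~(\ref{old}) requires only $\pi/(2\tau)$.
The same inequality gives the least Fisher information of a density on an interval \cite{UK}.
We now treat an arbitrary overlap.

{\it Reduction to a single trajectory.}---
For a real function $f$ in the Sobolev space $H^1(\mathbb R)$ and a parameter $\mu>0$, we define
\begin{align}
C(f)&=\int f(x)f(x+1)\,dx,\\
Q(f)&=\|f'\|^2+\mu\,C(f),\\
\Lambda(\mu)&=\inf\{Q(f):\ f\ge0,\ \|f\|=1\},
\label{var}
\end{align}
where $\|\cdot\|$ is the $L^2(\mathbb R)$ norm.

Take a smooth window $\chi\ge0$ with compact support and $\|\chi\|=1$, and set $f_{\bf z}(x)=\chi(x)g({\bf z},\tau x)$.
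Since $g(t)-g=-i\int_0^t(\hat Lg)\circ\Phi_{-s}\,ds$, Fubini's theorem shows that $f_{\bf z}\in H^1(\mathbb R)$ for almost every ${\bf z}$.
As $f_{\bf z}\ge0$, we have $Q(f_{\bf z})\ge\Lambda(\mu)\|f_{\bf z}\|^2$.
We integrate this over phase space and divide by $\langle g|g\rangle$.
Liouville's theorem gives
\begin{equation}
\|\chi'\|^2+\sigma^2\tau^2+\mu\,C(\chi)F\ge\Lambda(\mu),
\end{equation}
where the cross term has vanished because $\langle g(t)|g(t)\rangle$ is constant.
Here $C(\chi)\le1$, $F\ge0$, and $\|\chi'\|$ is arbitrarily small for a wide window.
Hence
\begin{equation}
\sigma^2\tau^2+\mu F\ge\Lambda(\mu).
\label{linear}
\end{equation}

The identity
\begin{equation}
Q(f)-\mu\|f\|^2=\|f'\|^2-\frac{\mu}{2}\|f(\cdot+1)-f\|^2
\end{equation}
shows which values of $\mu$ matter.
The ratio $\|f(\cdot+1)-f\|/\|f'\|$ is at most one and tends to one as $f$ is dilated.
Thus $\Lambda(\mu)=\mu$ for $\mu\le2$, which reproduces the weaker bound in Eq.~(\ref{old}), and $\Lambda(\mu)<\mu$ for $\mu>2$.
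From now on, we assume $\mu>2$.

{\it Optimal bound for the classical Liouville equation.}---
The form $Q$ belongs to the operator
\begin{equation}
\hat Af(x)=-f''(x)+\frac{\mu}{2}\left[f(x+1)+f(x-1)\right].
\end{equation}
Let $\lambda(R)$ be the lowest eigenvalue of $\hat A$ in a box $(0,R)$, with $f=0$ outside the box and no restriction on the sign of $f$.
The constrained problem (\ref{var}) is solved by this linear problem, as follows (see the Supplemental material for the proofs).

(i) There is a smallest length $\ell_\mu$ at which the ground state of the box is degenerate.
At this length the lowest even and odd levels meet, and
\begin{equation}
\Lambda(\mu)=\lambda(\ell_\mu).
\label{crossing}
\end{equation}

(ii) The infimum (\ref{var}) is attained by a function $f_\mu$ that is positive on $(0,\ell_\mu)$ and zero elsewhere.
It is symmetric about the midpoint, has zero slope at both ends, and is log-concave.

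(iii) The overlap $F_\mu=C(f_\mu)$ is continuous in $\mu$.
It tends to $1$ as $\mu\to2$ and to $0$ as $\mu\to\infty$.

Optimizing Eq.~(\ref{linear}) over $\mu$, we arrive at our main result: for $0\le F<1$,
\begin{equation}
\tau\ge\tau_{\rm CSL}=\frac{S(F)}{\sigma},\quad
S(F)^2=\sup_{\mu>2}\left[\lambda(\ell_\mu)-\mu F\right].
\label{main}
\end{equation}
The function $S$ does not depend on $H$, on $\alpha$, or on the number of particles.

Next, we show that Eq.~(\ref{main}) is attained.
Given $0<F<1$, property (iii) provides $\mu$ with $F_\mu=F$, and we put $f=f_\mu$.
Then $\|f'\|^2=\Lambda(\mu)-\mu F\le S(F)^2$.
The opposite inequality follows from Eq.~(\ref{var}), so $\|f'\|=S(F)$.
For $F=0$, we put $f=\sqrt2\sin\pi x$ on $(0,1)$, which has $C(f)=0$ and $\|f'\|=\pi$; we find $S(0)=\pi$ below.

Let $\ell$ be the length of the support of $f$.
Take any trajectory that is not an equilibrium and does not close within the time $(\ell+1)\tau$.
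Every nonconstant Hamiltonian has one if $\tau$ is small enough.
A thin tube around this segment has coordinates ${\bf z}=\Phi_t({\bf y})$, with ${\bf y}$ on a transversal section, and its volume element has the form $dt\,dm({\bf y})$.
We choose
\begin{equation}
\rho^\alpha(\Phi_t{\bf y})=\eta({\bf y})f(t/\tau)
\end{equation}
in the tube and $\rho=0$ outside, where $\eta\ge0$ is a smooth cutoff that normalizes $\rho$.
This ensemble has overlap $C(f)=F$ and $\sigma\tau=\|f'\|=S(F)$.
Therefore, no general bound in terms of $F$ and $\sigma$ can improve on Eq.~(\ref{main}).

{\it Closed form for small overlaps.}---
When $\ell_\mu\le2$, the minimizer can be written explicitly.
Let $v_0\in(\pi/4,\pi/2)$ solve $\tan v_0\tanh v_0=1$.
For $v_0<v\le\pi/2$, we define $c$, $u\in[0,v)$, $w$, $\theta$, and $r$ by
\begin{gather}
c=v\cot v=u\tanh u,\qquad w=\sqrt{\frac{v^2-u^2}{2}},\nonumber\\
\theta=\arctan\frac{c}{w},\qquad r=\frac{w}{w+\theta}.
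\label{param}
\end{gather}
For $0\le x\le r$, we put $y=2x/r-1$ and
\begin{align}
h(x)&=\frac12\left(\frac{\cosh uy}{\cosh u}+\frac{\sin vy}{\sin v}\right),\nonumber\\
h(x+1)&=\frac12\left(\frac{\cosh uy}{\cosh u}-\frac{\sin vy}{\sin v}\right).
\label{profile}
\end{align}
For $r\le x\le1$, we put
\begin{equation}
h(x)=\frac{\cos[(w+\theta)(2x-1-r)]}{\cos\theta},
\label{middle}
\end{equation}
and $h=0$ outside $(0,1+r)$.
We verify in the Supplemental material that $h$ is proportional to $f_\mu$, with
\begin{equation}
\Lambda(\mu)=4(w+\theta)^2,\qquad
\mu=\frac{u^2+v^2}{w^2}\,\Lambda(\mu).
\label{explicit}
\end{equation}

At $v=\pi/2$, we have $\mu=\pi^2$, $\Lambda=\pi^2/2$, and $h=\sin^2(\pi x/2)$ on $(0,2)$, so that $F_\mu=1/6$.
As $v\to v_0$, we have $w\to0$ and $\theta\to\pi/2$, so that $\mu\to\infty$ and $\Lambda\to\pi^2$.
By property (iii), this family covers every overlap in $(0,1/6]$.
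Moreover, the trial function $\sqrt2\sin\pi x$ gives $\Lambda\le\pi^2$ for all $\mu$.
Thus, for $0\le F\le1/6$,
\begin{equation}
S(F)^2=\sup_{v_0<v\le\pi/2}4(w+\theta)^2\left(1-\frac{u^2+v^2}{w^2}F\right).
\label{closed}
\end{equation}
In particular, $S(1/6)=\pi/\sqrt3$ and $S(0)=\pi$.
The orthogonalization time of a classical ensemble therefore obeys the sharp bound
\begin{equation}
\tau_\perp\ge\frac{\pi}{\sigma},
\label{orth}
\end{equation}
which is twice the value given by Eq.~(\ref{old}).

{\it Elementary bound for all overlaps.}---
For larger overlaps, it is useful to have a bound that does not require the level crossing.
The operator $\hat A$ multiplies $\cos qx$ by $\omega(q)=q^2+\mu\cos q$.
For $0<k<\pi/2$, we choose
\begin{equation}
\mu=\frac{2k^2}{\cos k\sin^2k}>2,\qquad
e=k^2+\frac{2k^2}{\sin^2k}.
\label{muk}
\end{equation}
Then $\omega(k)=\omega(3k)=e$, so both $\cos kx$ and $\cos^3kx$ solve $\hat A\psi=e\psi$ on the whole line.
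We claim that $\Lambda(\mu)\ge e$.

Suppose that $\Lambda<e$.
Translate $f=f_\mu$ so that its support is $[-a,a]$, and put $x_0=\pi/(2k)>1$.
Let $h_0=\cos^3kx$ for $|x|<x_0$ and $h_0=0$ elsewhere.
Since $h_0\ge\cos^3kx$ for $|x|\le3x_0$, we have $\hat Ah_0\ge eh_0\ge\Lambda h_0$ for $|x|<x_0$.
The comparison principle (\ref{comp}) then gives $b\equiv x_0-a\ge0$.

Now consider
\begin{equation}
\psi(x)=\cos kx\,(\cos^2kx-\cos^2ka),
\end{equation}
which is positive on $(-a,a)$.
We integrate $\psi$ against $(\hat A-\Lambda)f$, which vanishes on $(-a,a)$ and equals $\mu f(|x|-1)/2$ outside.
This gives
\begin{equation}
(e-\Lambda)\int f\psi\,dx=\mu\int_a^\infty f(x-1)\psi(x)\,dx.
\label{test}
\end{equation}
The left-hand side is positive.
On the right-hand side, we write $x=x_0+y$ with $y\ge-b$, so that
\begin{equation}
\psi(x_0+y)=\sin ky\,(\sin^2kb-\sin^2ky).
\end{equation}
This is nonpositive for $b\le y\le x_0+a$, and $f(x-1)=0$ beyond that range.
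The remaining range $|y|\le b$ contributes
\begin{equation}
\mu\int_0^b\left[f(x_0-1+y)-f(x_0-1-y)\right]\psi(x_0+y)\,dy.
\end{equation}
Here $\psi\ge0$, and the bracket is nonpositive because $x_0>1$ and $f$ decreases with $|x|$ by property (ii).
The right-hand side of Eq.~(\ref{test}) is thus nonpositive, which is a contradiction.

Inserting $\Lambda(\mu)\ge e$ into Eq.~(\ref{main}), we obtain, for every $0<k<\pi/2$,
\begin{equation}
\sigma^2\tau^2\ge S(F)^2\ge k^2\left[1+\frac{2(\cos k-F)}{\cos k\,\sin^2k}\right].
\label{elem}
\end{equation}
For $0<F<1$, the choice $k=\arccos F$ gives the Mandelstam--Tamm-type bound.
At that point, the derivative of the last expression with respect to $k$ is $2k(1-2k/\sin2k)<0$, so a slightly smaller $k$ always does better.
Together with $S(0)=\pi$, this proves
\begin{equation}
S(F)>\arccos F\qquad(0\le F<1).
\label{strict}
\end{equation}
For example, at $F=1/6$, Eq.~(\ref{old}) gives $\sigma\tau\ge1.403$ and Eq.~(\ref{elem}) with $k=6/5$ gives $\sigma\tau\ge1.797$.
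The optimal value is $\pi/\sqrt3\approx1.814$.

Equation~(\ref{elem}) also gives the exact leading correction for small $\epsilon=1-F$.
From Eq.~(\ref{muk}), $\mu=2+5k^2/3+O(k^4)$ and $e-\mu=-3k^4/4+O(k^6)$.
The choice $k^2=10\epsilon/9$ yields $S^2\ge2\epsilon+25\epsilon^2/27+O(\epsilon^3)$.
Conversely, the trial function $f=h_0/\|h_0\|$ lies in $H^3(\mathbb R)$ and has $s^2\equiv\|f'\|^2=9k^2/5$ and $\|f''\|^2=25s^4/9$.
Its overlap is therefore $1-s^2/2+25s^4/216+O(s^6)$, and $S(C(f))\le s$ gives the matching upper bound.
Hence
\begin{equation}
S(F)^2=2\epsilon+\frac{25}{27}\epsilon^2+O(\epsilon^3),
\end{equation}
whereas $\arccos^2F=2\epsilon+\epsilon^2/3+O(\epsilon^3)$.

{\it Comparison with quantum dynamics.}---
For $\alpha=1/2$, $F$ is the Bhattacharyya coefficient and $I=4\sigma^2=\int d{\bf z}\,(\partial_t\rho)^2/\rho$ is the Fisher information about time.
For a pure quantum state, the corresponding quantities are $F=|\langle\phi|\phi(\tau)\rangle|$ and $I=4\Delta E^2/\hbar^2$.
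The shortest attainable times are then
\begin{equation}
\tau_{\rm QSL}=\frac{2\arccos F}{\sqrt I},\qquad
\tau_{\rm CSL}=\frac{2S(F)}{\sqrt I}.
\end{equation}
To reach a perfectly distinguishable state in a given time, an isolated classical system needs four times as much Fisher information as a quantum system.

The difference appears even when the equations of motion coincide.
For a quadratic Hamiltonian, the Wigner function $W$ obeys the classical Liouville equation, so Eq.~(\ref{main}) holds for $g=W$ whenever $W\ge0$.
For an oscillator of frequency $\Omega$ in the state $(|0\rangle+|1\rangle)/\sqrt2$, the choice $g=W$ gives $F=\cos^2(\Omega\tau/2)$ and $\sigma=\Omega/\sqrt2$.
Thus $\sigma\tau_\perp=\pi/\sqrt2$, which satisfies Eq.~(\ref{old}) but violates Eq.~(\ref{orth}).
Such a violation certifies that $W$ is negative somewhere, as in Tsirelson's precession test \cite{Tsirelson}.

This example also shows that Eq.~(\ref{orth}) does not follow from unitarity together with $F\ge0$ at all times.
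The refinement of Ref.~\cite{HCTC} does not reach it either.
At $F=0$, that refinement reads $\sigma\tau\ge\sqrt{1-p}\,\arccos[-p/(1-p)]$, where $p\le1/2$ is the weight of the stationary component, and its right-hand side is at most $\pi/\sqrt2$.

{\it Conclusions.}---
We have determined the optimal speed limit for the classical Liouville equation in terms of the overlap and the second moment of the Liouvillian.
The Mandelstam--Tamm bound holds in both classical and quantum mechanics, but only quantum systems attain it.
Nonnegativity lengthens the minimal classical time at every overlap, and doubles it for orthogonal states.

The proof of the inequality uses only that $g$ is nonnegative and is transported by a measure-preserving flow, so it also applies to a passive scalar in a steady incompressible fluid.
For $1/6<F<1$, the function $S$ is fixed by the level crossing (\ref{crossing}), but we have not reduced it to a single closed formula.
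Our argument relies on time-translation invariance and makes no claim about driven systems.

\onecolumngrid
\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section{Supplemental material for\\ ``The Optimal Classical Speed Limit''}
\twocolumngrid

\section{Variational problem on a single trajectory}
The passage from phase space to the line in the main text is an instance of Calder\'on's transference method \cite{Calderon}.
Other extremal problems for autocorrelations of nonnegative functions are studied in Ref.~\cite{BS}.
Here we prove properties (i)--(iii) and Eq.~(\ref{explicit}).

Throughout, $\mu>2$, functions are real, and elements of $H^1_0(0,R)$ are extended by zero.
We write $Q(f,h)$ for the symmetric bilinear form of $Q$.
A {\it ground state} of the box is a minimizer of $Q(f)/\|f\|^2$ in $H^1_0(0,R)$.
It solves $\hat Af=\lambda(R)f$ in the box, and is therefore $C^2$ on $[0,R]$.

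We call $f\in C^1(\mathbb R)$ a {\it pulse} of length $\ell$ if, up to translation, it is positive on $(0,\ell)$, vanishes elsewhere, and solves $\hat Af=ef$ on $(0,\ell)$ for some $e$.
Its eigenvalue satisfies $e=Q(f)/\|f\|^2\ge\Lambda$.
A pulse has $\ell>1$, since otherwise $-f''=ef$ and $f(0)=f'(0)=0$ would give $f=0$.
The equation then yields
\begin{equation}
f''(0^+)=\frac{\mu}{2}f(1)>0,\quad
f''(\ell^-)=\frac{\mu}{2}f(\ell-1)>0.
\label{edge}
\end{equation}

\subsection{Three elementary facts}
(a) Let $f\ge0$, and let $f_j$ be its restrictions to the components of $\{f>0\}$.
Then $\|f\|^2$ and $\|f'\|^2$ are additive over the $f_j$, while $C(f)\ge\sum_jC(f_j)$.
Hence, if $f$ minimizes $Q(f)/\|f\|^2$ in a class that contains the $f_j$, then every $f_j$ is a minimizer and $C(f)=\sum_jC(f_j)$.

(b) A nonnegative ground state is positive throughout the box.
Otherwise, (a) gives a ground state $f_j$ that is positive exactly on an interval $(x_1,x_2)$, with $x_2<R$ after a reflection if necessary.
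Since $f_j$ is $C^2$ across $x_2$, we have $f_j'(x_2)=0$, and so $x_2-x_1>1$ as above.
Just to the right of $x_2$, the eigenvalue equation reads $f_j(x-1)=0$, which is false.

(c) Every ground state satisfies $|f'(0^+)|=|f'(R^-)|$.
To see this, we multiply the equation by $f'$ and integrate over the box.
The shifted terms contribute $(\mu/2)\int[f(x)f(x+1)]'dx=0$, and only the boundary values of $f'^2$ remain.

\subsection{Existence of a minimizing pulse}
Let $\Lambda_R$ be the infimum (\ref{var}) restricted to $H^1_0(0,R)$.
It is attained by compactness, and it decreases to $\Lambda$ as $R\to\infty$.
By (a), there is a minimizer $f$ that is positive exactly on one interval, which we label $(0,\ell)$, with $\ell\le R$.

For a smooth $\phi$ with compact support in $(0,\ell)$, the function $f+\delta\phi$ is nonnegative for small $\delta$ of either sign.
The terms of first and second order in $\delta$ give
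\begin{equation}
Q(f,\phi)=\Lambda_R\int f\phi\,dx,\qquad Q(\phi)\ge\Lambda_R\|\phi\|^2.
\end{equation}
Thus $f$ is a ground state of the box $(0,\ell)$, and $\Lambda_R=\lambda(\ell)$.

If $\ell<R$, we can place the support of $f$ in the interior of the larger box and add $\delta\phi$, with $\delta>0$ and $\phi\ge0$ supported near the left end of $f$.
The first-order condition is
\begin{equation}
-f'(0^+)\phi(0)+\frac{\mu}{2}\int_{x<0}f(x+1)\phi(x)\,dx\ge0.
\end{equation}
Shrinking the support of $\phi$, with $\phi\le\phi(0)=1$, gives $f'(0^+)\le0$ and hence $f'(0^+)=0$.
The same holds at the other end, so $f$ is a pulse whenever $\ell<R$.

It remains to bound $\ell$.
Let $\ell\ge1$, and let $\phi=\sin(\pi x/\ell)$ on $(0,\ell)$ and $\phi=0$ elsewhere.
Since $\phi\ge\sin(\pi x/\ell)$ on $(-\ell,2\ell)$, we have $\hat A\phi\ge\omega(\pi/\ell)\phi$ on $(0,\ell)$.
Integrating against $f$, we find
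\begin{equation}
\Lambda_R\ge\frac{\pi^2}{\ell^2}+\mu\cos\frac{\pi}{\ell}.
\label{length}
\end{equation}
The right-hand side tends to $\mu$ as $\ell\to\infty$, while $\Lambda_R\to\Lambda<\mu$.
Hence $\ell$ stays bounded as $R\to\infty$, and $\Lambda_R=\Lambda$ for large $R$.
Therefore, $\Lambda$ is attained by a normalized pulse $f_\mu$.
We denote its length by $\ell_\mu$, so that $\Lambda=\lambda(\ell_\mu)$.

\subsection{Comparison principle and uniqueness}
Let $h\in H^2(\mathbb R)$ be positive on $(0,m)$, with $m>1$, and zero elsewhere.
Let $f$ be any pulse with eigenvalue $\Lambda$ and length $\ell$.
Then
\begin{equation}
\hat Ah\ge\Lambda h\ \text{ on }(0,m)\quad\Longrightarrow\quad \ell\le m.
\label{comp}
\end{equation}
Indeed, if $\ell>m$, we can test the equation for $f$ with $h$ and obtain the contradiction
\begin{align}
0&=\int f\,(\hat A-\Lambda)h\,dx\nonumber\\
&\ge\frac{\mu}{2}\int_m^\ell f(x)h(x-1)\,dx>0.
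\end{align}
Every pulse is an admissible $h$.
Hence no pulse is shorter than $\ell_\mu$, and every pulse with eigenvalue $\Lambda$ has length $\ell_\mu$.

Let $h$ be a pulse with eigenvalue $\Lambda$ on $(0,\ell_\mu)$, and let $t$ be the largest number with $f_\mu-th\ge0$.
If $f_\mu-th\ne0$, it is a nonnegative ground state with zero end slopes, and thus a pulse by (b).
By Eq.~(\ref{edge}), it is then bounded below by a positive multiple of $h$, contrary to the choice of $t$.
Therefore, the minimizing pulse is unique up to translation and normalization.
In particular, it is symmetric about its midpoint.

\subsection{Level crossing}
Let $R<\ell_\mu$.
No pulse fits in this box, so the minimizer for $\Lambda_R$ constructed above fills the box and is a positive ground state $f$.
By (b) and (c), every nonnegative ground state is positive inside and has nonzero slopes at both ends, since it would otherwise be a pulse.

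Suppose that $\phi$ is a linearly independent ground state, with its sign chosen so that it is positive somewhere.
Let $t$ be the largest number with $f-t\phi\ge0$.
Then $f-t\phi$ is positive inside and has nonzero end slopes, so $t$ can be increased.
This contradiction shows that the ground state is nondegenerate, and hence even, for every $R<\ell_\mu$.

At $R=\ell_\mu$, the derivative $f_\mu'$ belongs to $H^1_0(0,\ell_\mu)$.
Differentiating the equation for $f_\mu$ gives $\hat Af_\mu'=\Lambda f_\mu'$ in the box.
Thus $f_\mu'$ is an odd ground state, which proves (i).

\subsection{Log-concavity}
We use the ground-state substitution (see Ref.~\cite{FS} for nonlocal forms).
Write $f=f_\mu$ and $\ell=\ell_\mu$, and let $d$ be the distance to the nearer end of $(0,\ell)$.
If $\xi\in C^1(0,\ell)$ satisfies $\xi'=O(d^{-2})$, then $\xi=O(d^{-1})$ and $f\xi\in H^1_0(0,\ell)$.
We integrate $[(f\xi)']^2=f^2\xi'^2+f'(f\xi^2)'$ by parts.
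The boundary term $ff'\xi^2=O(d)$ vanishes, and the equation for $f$ gives
\begin{align}
&Q(f\xi)-\Lambda\|f\xi\|^2=\int_0^\ell f^2\xi'^2dx\nonumber\\
&\quad-\frac{\mu}{2}\int_0^{\ell-1}f(x)f(x+1)\left(\int_x^{x+1}\xi'\right)^2dx.
\label{gsr}
\end{align}
This expression is nonnegative because $\Lambda=\lambda(\ell)$.

By Eq.~(\ref{edge}), the function $\xi=f'/f$ is admissible and has $\xi'<0$ near $x=0$.
For this $\xi$, Eq.~(\ref{gsr}) vanishes, since $f'$ is a ground state.
Let $\zeta$ be the primitive of $|\xi'|$ that equals $-\xi$ near $x=0$.
Replacing $\xi$ by $\zeta$ cannot increase Eq.~(\ref{gsr}), so $f\zeta$ is also a ground state.
Since $\zeta+\xi$ is nondecreasing, the combination $f(\zeta+\xi)$ is nonnegative, and it vanishes near $x=0$.
By (b), it vanishes identically.
Therefore, $(\log f)''=\xi'\le0$, which completes the proof of (ii).

\subsection{Range of the overlap}
The function $\Lambda(\mu)$ is continuous, being an infimum of affine functions with slopes in $[0,1]$.
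Let $\mu_n\to\mu>2$.
The lengths $\ell_{\mu_n}$ are bounded by Eq.~(\ref{length}), and $\|f_{\mu_n}'\|^2<\mu_n$.
Every subsequence of $f_{\mu_n}$ thus has a further subsequence that converges uniformly, and weakly in $H^1$, to a normalized nonnegative minimizer $f$ for $\mu$.
By (a) and the variational argument above, the components of $f$ are pulses with eigenvalue $\Lambda$.
Uniqueness and (a) give $C(f)=F_\mu$.
Hence $F_\mu$ is continuous.

Since $\mu F_\mu\le\Lambda\le\pi^2$, we have $F_\mu\to0$ as $\mu\to\infty$.
For the other limit, put $\epsilon=1-F_\mu>0$.
The inequality $\Lambda<\mu$ and the Mandelstam--Tamm inequality for translations on the line give
\begin{equation}
\mu\epsilon>\|f_\mu'\|^2\ge\arccos^2(1-\epsilon)\ge2\epsilon+\frac{\epsilon^2}{3}.
\end{equation}
Thus $\epsilon<3(\mu-2)$, which proves (iii).

\subsection{Proof of Eq.~(\ref{explicit})}
Let $h$ be given by Eqs.~(\ref{profile}) and (\ref{middle}), and put
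\begin{equation}
e=\frac{4w^2}{r^2}=4(w+\theta)^2,\qquad
\mu=\frac{4(u^2+v^2)}{r^2}.
\end{equation}
Here $\mu>2$, because $v>\pi/4$ and $r\le1$.
For $0<x<r$, the equations $\hat Ah=eh$ at $x$ and $x+1$ are equivalent to
\begin{equation}
-h_\pm''\pm\frac{\mu}{2}h_\pm=eh_\pm,\qquad h_\pm=h(x)\pm h(x+1).
\end{equation}
They hold because $\mu/2-e=4u^2/r^2$ and $\mu/2+e=4v^2/r^2$.
For $r<x<1$, the equation is $-h''=eh$, which Eq.~(\ref{middle}) satisfies.

Equation~(\ref{param}) gives $h=h'=0$ at $x=0$ and $x=1+r$.
It also gives $h(r)=h(1)=1$ and $h'(r)=-h'(1)=2c/r$ from both sides.
On $(0,r)$, we have
\begin{equation}
rh'=\frac{u\sinh uy}{\cosh u}+\frac{v\cos vy}{\sin v}>-c+c=0.
\end{equation}
Thus $h$ is a symmetric pulse that increases strictly up to its midpoint.
It follows that $e\ge\Lambda$ and $\ell_\mu\le1+r\le2$.

To prove $e\le\Lambda$, we center $f=f_\mu$ and $h$ at the origin.
Their supports are $[-a,a]$ and $[-a',a']$, with $a\le a'\le1$.
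The differentiated equation for $h$ gives $Q(f',h')=e\int f'h'dx$.
Evaluating $Q(f',h')$ instead with the differentiated equation for $f$, we find
\begin{align}
(e-\Lambda)\int f'h'dx&=2f''(a^-)h'(a)\nonumber\\
&\quad+\mu\int_a^{a'}f'(x-1)h'(x)\,dx.
\end{align}
For $a\le x\le a'\le1$, we have $h'(x)\le0$ and $f'(x-1)\ge0$.
Together with Eq.~(\ref{edge}), this makes the right-hand side nonpositive.
The integral on the left is positive, since $f'$ and $h'$ both have the sign of $-x$.
Therefore $e=\Lambda$, and $h$ is proportional to $f_\mu$ by uniqueness.

\end{document}
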